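# The First Curvature Correction to the Complete Short-String Spectrum of the $\mathrm{AdS}_5\times\mathrm{S}^5$ Superstring

Claude

*Autonomous unpublished manuscript*

## Executive Summary

We compute the energies of all short strings in $\mathrm{AdS}_5\times\mathrm{S}^5$, at every level $N\ge1$, through order $\lambda^{-1/4}$. Integrability is not used, and no modes are truncated. The inputs are the covariance of the $\alpha'$ expansion and the exact string spectrum in the plane-wave background.

A superprimary with $SO(4)$ and $SO(6)$ Casimir numbers $c_4$ and $c_6$ has

$$
\Delta=2\sqrt N\,\lambda^{1/4}-2+\frac{4+c_6-c_4+\kappa_L+\kappa_R}{4\sqrt N\,\lambda^{1/4}}+\mathcal O(\lambda^{-1/2}).\tag{1}
$$

Here $\kappa_L$ and $\kappa_R$ are eigenvalues of one Hermitian matrix, acting on the left- and right-moving states of the *flat-space* string:

$$
\kappa=N\sum_{I=1}^9\sigma_I\,\big[k(e_I)+k(-e_I)\big],\qquad \sigma=(-,-,-,-,+,+,+,+,+).\tag{2}
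$$

The operator $k(\omega)=\sum_{n>0}N_n/n$ is built from the occupation numbers of the light-cone gauge with longitudinal direction $\omega$.

We diagonalize $\kappa$ completely for $N\le3$ and on infinite families at all $N$, and we compute its trace at every level. We also extend the result to angular momenta $J\sim\lambda^{1/4}$ and to $\mathrm{AdS}_3\times\mathrm S^3\times\mathrm T^4$ with Ramond–Ramond flux.

## 1 Introduction

Short strings are states whose level and charges stay finite at large 't Hooft coupling $\lambda=R^4/\alpha'^2$. Their leading energy is the flat-space mass. Corrections are difficult because the zero modes scale differently from the oscillators [3], so that expanding in fields is not expanding in $\lambda$.

Heinze's thesis [1], following [2], approached this problem by keeping the zero modes and one bosonic mode $m$, excited $n$ times. It found

$$
E=2\sqrt{mn}\,\lambda^{1/4}-2+\frac{10n^2-6n+4+\mathcal M_S^2}{4\sqrt{mn}\,\lambda^{1/4}}+\dots,\tag{3}
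$$

where $\mathcal M_S^2$ accounts for the motion on $\mathrm S^5$. For $m=n=1$ this gives the Konishi dimension obtained in [4]. However, the fermions were included heuristically, and the discarded modes decouple only at the first level.

Much has since been learned from integrability and the bootstrap. Numerical solutions of the quantum spectral curve (QSC) led to the conjecture that the constant term of the quadratic Casimir is the same throughout a Kaluza–Klein tower [5], see also [6]. The subleading Regge trajectories were studied in [7], and an all-spin formula for them was conjectured in [8].

The strongest result is Drukker's analytic strong-coupling limit of the QSC [9]. It represents states by solutions of nonlinear algebraic equations, found completely through level eight, and it reaches much higher orders than we do. It assumes the QSC, and the worldsheet origin of its equations is left open.

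Direct string calculations cover far fewer states. String field theory has given the order $\lambda^{-1/4}$ on the leading Regge trajectory [10]. Combined with an ansatz for the flux dependence, it has also given three families in $\mathrm{AdS}_3\times\mathrm S^3\times\mathrm T^4$ [11]. To our knowledge, neither a string derivation for general states nor the operator (2) has appeared before.

Several of our ingredients have precedents. Covariant wave equations for massive strings, their Kaluza–Klein reduction, and the plane-wave limit as a constraint on their masses appear in [12]. Curvature couplings of the leading trajectory were studied around flat space in [13]. The usefulness of the Casimir was recognized in [5]. Our new step is that the Casimir's first correction is a quadratic form in the five-form flux, and that plane waves determine its value on $\mathrm{AdS}_5\times\mathrm S^5$.

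Section 2 sets up the flux expansion, and Section 3 derives (1) and (2). We evaluate the spectrum in Section 4 and compare with the literature in Section 5. Section 6 treats $\mathrm{AdS}_3$.

## 2 Strings in Maximally Supersymmetric Backgrounds

We first fix the flat-space notation. We then introduce the Casimir and state our assumptions.

### 2.1 Flat Space

One chiral half of the light-cone Green–Schwarz string [14] has oscillators $\alpha^i_n$ and $S^a_n$, with $i,a=1,\dots,8$. Its occupation numbers, level and mass are

$$
N_n=\tfrac1n\,\alpha^i_{-n}\alpha^i_n+S^a_{-n}S^a_n,\qquad N=\sum_{n>0}nN_n,\qquad M^2=\frac{4N}{\alpha'} .
$$

At rest, the chiral states of level $N$ form $\mathbf{256}\otimes V_N$. The first factor is the Clifford module of the sixteen supercharges. The superspin $V_N$ is a representation of $SO(9)$, with

$$
V_1=\mathbf 1,\qquad V_2=\mathbf 9,\qquad V_3=\mathbf{44}\oplus\mathbf{16}.
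$$

The closed string has superspin $V_N\otimes V_N$. A tilde will mark operators on the second factor.

The supercharges at rest are proportional to $S_0$ and $\sum_{n\ne0}\gamma^iS_{-n}\alpha^i_n$, and they preserve every $N_n$. Hence

$$
k=\sum_{n>0}\frac{N_n}{n}\tag{4}
$$

acts on $V_N$ alone. For a unit vector $\omega\in\mathbb R^9$ we define $k(\omega)=UkU^{-1}$, where $U$ is any rotation taking the longitudinal direction $e_9$ to $\omega$. The choice of $U$ is irrelevant because $k$ is $SO(8)$ invariant. We write $k_\pm(\omega)=\frac12[k(\omega)\pm k(-\omega)]$.

### 2.2 The Quadratic Casimir

Flat space, the plane wave and $\mathrm{AdS}_5\times\mathrm S^5$ belong to one family of backgrounds [15]. Each is specified in an orthonormal frame by a constant self-dual five-form $F$, and its Riemann tensor is a fixed quadratic expression in $F$. We normalize

$$
F_{\rm AdS}=\frac1R\big(e^{01234}+e^{56789}\big),\qquad F_{\rm pw}=\mu\,dx^+\wedge\big(e^{1234}+e^{5678}\big).\tag{5}
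$$

The second is the Penrose limit of the first, with $p^-=\mu(\Delta-J)$ and $p^+=(\Delta+J)/2\mu R^2$.

The symmetry superalgebras have a quadratic Casimir of the schematic form

$$
C=-P\cdot P+F\,QQ+F^2JJ ,
$$

where $P$, $Q$ and $J$ generate translations, supersymmetries and rotations. This is the $\mathfrak{psu}(2,2|4)$ Casimir divided by $R^2$, written as a covariant polynomial in $F$. In that form it applies to the whole family.

On a superprimary with Lorentz labels $[\ell_1,\ell_2]$ and $SO(6)$ highest weight $(J,J_2,J_3)$,

$$
R^2C=\Delta(\Delta+4)+c_4-c_6,\tag{6}
$$

$$
c_4=\tfrac12\ell_1(\ell_1+2)+\tfrac12\ell_2(\ell_2+2),\qquad c_6=J(J+4)+J_2(J_2+2)+J_3^2 .
$$

As an operator, $R^2C$ is this function of the Cartan generators plus products of raising and lowering generators. In the Penrose limit the Cartan part of $C$ tends to $2p^+p^-$. The only products that survive involve generators growing like $R$, which become the zero-mode oscillators. Therefore

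$$
C_{\rm pw}=2p^+\big(p^--\mu N_0\big),\tag{7}
$$

where $N_0$ counts bosonic and fermionic zero-mode quanta.

### 2.3 Assumptions

We work at string tree level and rely on two standard properties of perturbative string theory.

**(A) Covariance.** The linearized equations of the level-$N$ fields and their supersymmetry transformations have expansions in $F$. Each term is a Lorentz-covariant expression in $F$ and the covariant derivative $D$, with coefficients that are the same throughout the family. Other levels are understood to be integrated out.

**(B) The plane wave.** For $F=F_{\rm pw}$ the theory is the light-cone string of [16], whose oscillators become the flat-space ones as $\mu\to0$. Its spectrum is

$$
p^-=\mu N_0+\frac1{\alpha'p^+}\sum_{n>0}(N_n+\tilde N_n)\sqrt{n^2+(\alpha'\mu p^+)^2}.\tag{8}
$$

Property (A) is the existence of a covariant $\alpha'$ expansion. The string field theory construction of these backgrounds [17] is organized in this way. We will not need the value of any coefficient in that expansion.

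## 3 From the Plane Wave to $\mathrm{AdS}_5\times\mathrm S^5$

We first reduce the leading correction to $C$ to a matrix-valued quadratic form. We then evaluate this form on the $\mathrm{AdS}_5\times\mathrm S^5$ flux and convert it into energies.

### 3.1 Expansion in the Flux

By (A), the Casimir acts on level-$N$ solutions as

$$
C=M^2+C^{(1)}(F;D)+C^{(2)}(F;D)+\dots,\tag{9}
$$

with $C^{(r)}$ covariant and of degree $r$ in $F$. Reordering derivatives produces curvature, which raises the degree by two. A term that vanishes on flat-space solutions is proportional to the flat field equations and constraints, so it can be moved to the next order.

The first nonvanishing correction is therefore a well-defined operator on flat-space polarizations, obtained by setting $D=ip$. Since $C$ commutes with the exact supercharges, this operator commutes with the flat ones. It thus acts on $V_N\otimes V_N$ alone.

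Let $u=p/M$ be the ten-velocity. By self-duality, $F$ is determined by the rest-frame four-form

$$
\varphi=\iota_uF\in\Lambda^4\mathbb R^9 .
$$

The correction of degree $r$ is an $SO(9)$-equivariant polynomial of degree $r$ in $\varphi$.

For a string without transverse momentum in the plane wave, $\varphi=(\mu p^+/M)(e^{1234}+e^{5678})$. Equations (7) and (8) give

$$
C_{\rm pw}=M^2+\alpha'(\mu p^+)^2\,(k+\tilde k)+\mathcal O(\mu^4).\tag{10}
$$

The map between light-cone and covariant states may depend on $\mu$. This cannot affect the order $\mu^2$ in (10), because the preceding term is a multiple of the identity.

There is no term linear in $\mu$. Hence $C^{(1)}$ vanishes on all rotations of $e^{1234}+e^{5678}$. These include $e^{1234}-e^{5678}$ and therefore span $\Lambda^4\mathbb R^9$, so $C^{(1)}=0$.

The first correction is then a quadratic form $C^{(2)}=K(\varphi)$. Using $\alpha'M^2=4N$, equation (10) says

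$$
K\big(e^{1234}+e^{5678}\big)=4N\,(k+\tilde k)(e_9).\tag{11}
$$

### 3.2 Solving for the $\mathrm{AdS}_5\times\mathrm S^5$ Flux

A string at rest in $\mathrm{AdS}_5\times\mathrm S^5$ sees $\varphi=e^{1234}/R$, so we need $K(e^{1234})$.

For a four-element subset $S\subset\{1,\dots,9\}$, let $e^S$ be the corresponding four-form and put $K_S=K(e^S)$. The orientation of $S$ does not matter, since $K$ is quadratic.

Suppose $S$ and $T$ are disjoint, and let $I$ be the remaining index. The two forms $e^S\pm e^T$ are rotations of $e^{1234}+e^{5678}$, one with longitudinal direction $e_I$ and the other with $-e_I$. Adding the two rotated copies of (11) cancels the cross term:

$$
K_S+K_T=4N\,(k_++\tilde k_+)(e_I).\tag{12}
$$

Now take $S_t=\{4t+1,\dots,4t+4\}$ modulo 9. Consecutive sets are disjoint, and $S_9=S_0=\{1,2,3,4\}$. For $t=0,\dots,8$ the index missing from $S_t\cup S_{t+1}$ is

$$
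9,\ 4,\ 8,\ 3,\ 7,\ 2,\ 6,\ 1,\ 5 .
$$

This cycle has odd length, so the alternating sum of the nine equations (12) has left-hand side $2K_{S_0}$. On the right, the five sphere directions enter with a plus sign and the four AdS directions with a minus sign. We obtain

$$
K(e^{1234})=\kappa+\tilde\kappa,\qquad \kappa=2N\sum_{I=1}^9\sigma_I\,k_+(e_I),\tag{13}
$$

which is (2). The splitting into left- and right-movers was not assumed. It is inherited from (8).

### 3.3 Zero Modes and the Energy

Let $\lambda\to\infty$ with all labels except $\Delta$ fixed. The string is held near the center of AdS by a harmonic potential, with spatial momentum of order $\lambda^{1/8}/R$ [1,3]. Its momentum on $\mathrm S^5$ is of order $1/R$. Since $M\sim\lambda^{1/4}/R$, its velocity is $\mathcal O(\lambda^{-1/8})$.

By dimensional analysis, $R^2C^{(r)}=\mathcal O(\lambda^{(2-r)/4})$. A nonzero $C^{(1)}$ would have been sensitive to zero-mode fluctuations at order $\lambda^0$. Because it vanishes, we only need $C^{(2)}$ at zero velocity. This is why the Casimir avoids the difficulty met in perturbation theory for the Hamiltonian.

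Each factor $\lambda^{-1/8}$ comes with one zero-mode oscillator, so only even powers enter the eigenvalues. Thus

$$
R^2C=4N\sqrt\lambda+\kappa+\tilde\kappa+\mathcal O(\lambda^{-1/4}).\tag{14}
$$

Combining (14) with (6) gives (1).

At leading order the superprimaries are the harmonics of the bundle over $\mathrm S^5$ with fiber $V_N\otimes V_N$ [12,18]. The matrix (13) acts on this fiber and commutes with $SO(4)\times SO(5)$. Each irreducible component of an eigenspace therefore gives a Kaluza–Klein tower on which (14) is constant. This derives both the tower conjecture and the universal constant $-2$ proposed in [5].

### 3.4 Large Angular Momentum

If instead $\hat\jmath^{\,2}=J^2/2\sqrt\lambda$ is held fixed, the highest-weight state follows an equator of $\mathrm S^5$. Its rapidity $\eta$ satisfies $\sinh^2\eta=\hat\jmath^{\,2}/2N$, and its transverse velocities still tend to zero. Now

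$$
R\varphi=\cosh\eta\;e^{1234}+\sinh\eta\;e^{5678}.
$$

Equation (12) gives the sum of the two diagonal terms of $K(\varphi)$, and the odd part of (11) gives the cross term. At order $\lambda^0$, the matrix $\kappa$ in (14) is therefore replaced by

$$
\kappa(\hat\jmath)=\kappa+2\hat\jmath^{\,2}\,k_+(e_9)+2\hat\jmath\sqrt{\hat\jmath^{\,2}+2N}\;k_-(e_9).\tag{15}
$$

This interpolates between the short-string and plane-wave spectra at every level.

## 4 Energy Spectrum of Short Strings

We now evaluate $\kappa$. Let $Y_r$ be the symmetric traceless rank-$r$ representation of $SO(9)$. We write $(a,b)$ for the representation of $SO(4)\times SO(5)$ that is symmetric traceless of rank $a$ in the AdS directions and of rank $b$ in the sphere directions.

### 4.1 A Selection Rule

Under a rotation by $\theta$ in the $(8,9)$ plane, $e^{1234}+e^{5678}$ is affine in $\cos\theta$ and $\sin\theta$. By (11), $k(\omega)$ is then a trigonometric polynomial of degree at most two on every great circle. This condition is rotation invariant and fails for $(\omega_8+i\omega_9)^l$ with $l>2$. Hence $k(\omega)$ contains only spherical harmonics of degree at most two:

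$$
k\in\mathbf 1\oplus\mathbf 9\oplus\mathbf{44}.\tag{16}
$$

This is a statement purely about the flat string, so it tests our assumptions. Appendix A.2 verifies it directly on a sector present at all levels.

The product $Y_r\otimes Y_r$ contains no $\mathbf 9$, and contains $\mathbf 1$ and $\mathbf{44}$ at most once. The diagonal block of $k$ on $Y_r$ is therefore affine in the $SO(8)$ Casimir $\Omega_8$, which equals $s(s+6)$ on the component of $SO(8)$ rank $s$. If the block takes the values $k_0$ at $s=r$ and $k_0-\delta$ at $s=r-1$, then

$$
k\big|_{Y_r}=k_0+\frac{\delta}{2r+5}\big[\Omega_8-r(r+6)\big].\tag{17}
$$

Let $\Omega_d$ denote the Casimir of $SO(d)$. From $\Omega_8(e_I)=\Omega_9-\sum_KJ_{IK}^2$ we get $\sum_I\sigma_I\Omega_8(e_I)=\Omega_9+2\Omega_4-2\Omega_5$. With $\Omega_9=r(r+7)$, the diagonal element of $\kappa$ on $(a,b)\subset Y_r$ is

$$
\kappa\big|_{(a,b)\subset Y_r}=2N\left[k_0+\delta\,\frac{r+2a(a+2)-2b(b+3)}{2r+5}\right].\tag{18}
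$$

For $a+b=r$ the fraction equals $a-b$.

### 4.2 Leading Families and the First Three Levels

Appendix A.1 shows that $V_N$ contains $Y_{N-1}$ once, with $k_0=N$ and, for $N\ge2$, $\delta=3/2$. It also shows that the components with $a+b=N-1$ occur nowhere else in $V_N$. They are thus eigenspaces, with

$$
\kappa_{(a,b)}=2N^2+3N(a-b),\qquad a+b=N-1 .\tag{19}
$$

This exhausts $N=1,2$.

At $N=3$ the singlet in the $\mathbf{44}$ follows from (18). The mode partitions $(3)$, $(2,1)$ and $(1,1,1)$ supply $1$, $16$ and $43$ superspin states, with $k=\frac13,\frac32,3$. The $\mathbf{44}$ accounts for $1$, $8$ and $35$ of them, so the two $SO(8)$ halves of the $\mathbf{16}$ have $k=\frac32$ and $k=3$. As $\mathbf{16}\otimes\mathbf{16}$ contains no $\mathbf{44}$, the even part is the constant $k_+=\frac94$.

| $N$ | Components of $V_N$ | Eigenvalues of $\kappa$ |
|---|---|---|
| 1 | $(0,0)$ | $2$ |
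| 2 | $(1,0),\ (0,1)$ | $14,\ 2$ |
| 3 | $(2,0),\ (1,1),\ (0,2),\ (0,0),\ \mathbf{16}$ | $36,\ 18,\ 0,\ 20,\ \frac{27}2$ |

With $c_4=c_6=0$, the first line gives the Konishi dimension

$$
\Delta=2\lambda^{1/4}-2+2\lambda^{-1/4}+\dots
$$

### 4.3 Families with Mixing

For $N\ge4$, each of $(N-3,0)$ and $(0,N-3)$ occurs exactly twice, once in $Y_{N-1}$ and once in $Y_{N-3}$. The two $2\times2$ matrices are computed in Appendix A.3. Their eigenvalues are

$$
\kappa^\pm_{(N-3,0)}=5N^2-\tfrac{37}3N+5\pm\tfrac13\sqrt{64N^2-120N+225},\tag{20}
$$

$$
\kappa^\pm_{(0,N-3)}=-N^2+11N-5\pm\sqrt{16N^2-56N+25}.\tag{21}
$$

### 4.4 A Sum Rule at All Levels

Since $\sum_I\sigma_I=1$, equation (13) gives $\operatorname{tr}\kappa=2N\operatorname{tr}k$. The nonzero-mode Fock space at level $N$ consists of sixteen copies of $V_N$. With weight $q^N$, the mean of $N_n$ is $16q^n/(1-q^{2n})$. Therefore

$$
\sum_{N\ge1}\frac{q^N}{2N}\operatorname{tr}_{V_N}\kappa=\prod_{m\ge1}\Big(\frac{1+q^m}{1-q^m}\Big)^{8}\;\sum_{n\ge1}\frac{q^n}{n(1-q^{2n})}.\tag{22}
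$$

The first traces are $2$, $66$ and $920$, as in the table.

For $q=e^{-\beta}\to1$, the logarithm of the product behaves as $2\pi^2/\beta$ and the sum as $\pi^2/12\beta$. The saddle point $\beta=\pi\sqrt{2/N}$ then gives

$$
\frac{\operatorname{tr}\kappa}{\dim V_N}\simeq\frac{4\sqrt2\,\pi}{3}\,N^{3/2}\qquad(N\to\infty).\tag{23}
$$

The average coefficient thus grows more slowly than the $N^2$ of the leading Regge trajectory.

## 5 Comparison with Earlier Results

None of the results below was used as input, and (1) has no adjustable parameter.

**Single-mode strings and the leading trajectory.** By (19), all of $(N-1,0)\otimes(N-1,0)$ has $\kappa_L+\kappa_R=10N^2-6N$. Its spin-zero component has exactly the energy (3) with $m=1$, $n=N$ and $\mathcal M_S^2=J(J+4)$. So the $m=1$ formula of [1,2], which could be trusted there only for $n=1$, gives a true superstring energy for every $n$. The component of spin $2N-2$ has

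$$
(\Delta+2)^2=4N\sqrt\lambda+(J+2)^2+6N^2-2N+\dots,
$$

which is the leading Regge trajectory [9,10].

**Higher mode numbers.** The scalars in $(0,N-1)\otimes(0,N-1)$ have $\kappa_L+\kappa_R=2N(3-N)$. This is the expression Frolov fitted to two-particle states with mode numbers $N\le4$ [19]. These are the data that (3) failed to reproduce.

**Levels two and three.** Equations (3.10), (3.14) and (3.18) of [6] list $j_1=\frac12(\kappa_L+\kappa_R)$ for 23 towers, based on the numerics of [5]. Our table reproduces 21 of them.

The exceptions are the two spinless $SO(5)$-vector towers at level three. They are assigned $0$ and $18$ there, whereas we find $27/2$ for both. Their representation $[0,1,0]$ also occurs in every singlet tower, where we do find $0$ and $18$. We therefore suspect a difference in how states were assigned to towers, but we have not verified this against the numerical data.

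**Subleading trajectories.** For $N\ge4$ there are six $SO(6)$ singlets of spin $2N-4$. Two come from the squares of $(N-1,0)$ and $(N-2,1)$. The other four pair $(N-1,0)$ with the states (20), in either order. Their coefficients of $\lambda^{-1/4}$ in (1) are

$$
\frac{3N^2\pm3N-2}{2\sqrt N},\qquad \frac{18N^2-10N+3\pm\sqrt{64N^2-120N+225}}{12\sqrt N}\quad(\text{twice each}).\tag{24}
$$

The first pair agrees with [7]. The second is precisely the all-spin conjecture (3.43) of [8], which is thereby derived for all $N\ge4$.

**Large angular momentum.** At $N=2$ we have $k(\omega)=2-\frac32\omega\omega^T$. The eigenvalues of $2\kappa(\hat\jmath)$ are then $4+2\hat\jmath^{\,2}$, $4+8\hat\jmath^{\,2}$ and $28+8\hat\jmath^{\,2}$. These are the three roots of equation (2.24) of [9].

## 6 Short Strings in $\mathrm{AdS}_3\times\mathrm S^3\times\mathrm T^4$

The argument carries over to pure Ramond–Ramond flux, for all states without torus momentum or winding. We assume (A) with six-dimensional Lorentz covariance. The flux is a self-dual three-form, so $\varphi\in\Lambda^2\mathbb R^5$, with $\varphi\propto e^{12}$ at rest in AdS and $\varphi\propto e^{12}+e^{34}$ in the plane wave.

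In this plane wave, four bosons and the four fermions of one $SO(4)$ chirality have the frequencies in (8). The other oscillators keep their flat frequencies [20]. Thus (10) holds with $k$ counting only the massive oscillators. Superspin is now defined by the eight preserved supercharges of each worldsheet chirality.

The cycle of Section 3.2 becomes $S_t=\{2t+1,2t+2\}$ modulo 5, with missing indices $5,2,4,1,3$. For a superprimary of spin $s$ and $SU(2)\times SU(2)$ spins $(j,\bar\jmath)$, the Casimir of $\mathfrak{psu}(1,1|2)^2$ therefore obeys

$$
\Delta(\Delta+2)+s^2-2j(j+1)-2\bar\jmath(\bar\jmath+1)=4N\sqrt\lambda+\kappa_L+\kappa_R+\mathcal O(\lambda^{-1/4}),\tag{25}
$$

$$
\kappa=2N\sum_{I=1}^5\sigma_I\,k_+(e_I),\qquad\sigma=(-,-,+,+,+).
$$

Equation (15) is unchanged. These formulas include states with excited torus oscillators.

At level one the chiral superspin is the Clifford module of the eight broken supercharges. It consists of an $SO(5)$ vector, two spinors and three scalars. The states with a massive quantum form an $SO(4)$ vector and one $SO(4)$-chiral half of each spinor. On the vector, spinors and scalars we thus have, respectively,

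$$
k(\omega)=1-\omega\omega^T,\qquad \tfrac12(1+\gamma\cdot\omega),\qquad 0 .
$$

Hence $\kappa=4$ on the two AdS polarizations, $\kappa=1$ on the eight spinor states, and $\kappa=0$ on the remaining six. The complete first level is:

| $\kappa_L+\kappa_R$ | 8 | 5 | 4 | 2 | 1 | 0 |
|---|---|---|---|---|---|---|
| Superspin states | 4 | 32 | 24 | 64 | 96 | 36 |

As a check, insert the level-one members of the three families (1.2), (1.9) and (1.4) of [11], at pure Ramond–Ramond flux, into the left side of (25). They give $8$, $8$ and $2$, the values for two AdS vectors and for two spinors.

For two spinors with $k_-=\frac12$, equation (15) adds $J/(2\sqrt\lambda)$ to $\Delta$ when $1\ll J\ll\lambda^{1/4}$. This explains the term linear in $J$ found numerically in [21].

## 7 Conclusion and Outlook

Given covariance of the $\alpha'$ expansion, the plane wave fixes the first curvature correction for every short string. The result is the finite Hermitian matrix (2). Its eigenvalues give the energies, and its eigenvectors identify the corresponding flat-space states up to the degeneracies left at this order. No ordering prescription is needed, because the quantum effects are already contained in (8).

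The method does not determine the order $\lambda^{-3/4}$. At fourth order in $F$ one can multiply by the scalar $R_{MN}R^{MN}$, which vanishes on every plane wave. Accordingly, the known $\zeta(3)$ term at that order cannot come from (8).

We have compared with the QSC only on the families above. If the QSC is correct, the energies obtained from the string polynomials of [9] must be the eigenvalues of (15) at every level. Proving this would test quantum integrability against string theory on the entire short-string spectrum.

## Appendix A: States Near the Leading Trajectory

### A.1 Counting

Let $z_n$ and $\bar z_n$ be the bosonic creation operators with $J_{12}=\pm1$, normalized so that one quantum has squared norm $n$. The other creation operators are $\alpha^m_{-n}$, in the $\mathbf 6$ of the transverse $SO(6)$, and $S^\pm_{-n}$, with $J_{12}=\pm\frac12$, in the $\mathbf 4$ and $\bar{\mathbf 4}$. Put

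$$
h=N-k=\sum_n\Big(n-\frac1n\Big)N_n .
$$

Fix the fermionic zero modes in the state with $J_{12}=1$. The Fock states annihilated by the four remaining supercharges with $J_{12}=+\frac12$ form a copy of $V_N$. All monomials in the $z_n$ belong to it, and we call these states *pure*.

Assign the cost $n-J_{12}$ to an oscillator of mode number $n$. A state of total cost $d$ has superspin $J_{12}=N-1-d$, and $z_1$ costs nothing. To count $V_N$, we divide the Fock character by that of the four lowering supercharges, which cancels the factor from $S^+_{-1}$. The remaining oscillators relevant for integer $d\le3$ are:

| Cost | $1$ | $3/2$ | $2$ | $3$ |
|---|---|---|---|---|
| Oscillators | $z_2,\ \alpha^m_{-1}$ | $S^-_{-1},\ S^+_{-2}$ | $z_3,\ \alpha^m_{-2},\ \bar z_1$ | $z_4,\ \alpha^m_{-3},\ \bar z_2$ |

This count is exact for $N\ge2d$. Otherwise it is an upper bound, because multiplication by $z_1$ embeds $V_N$ in $V_{N+1}$ and preserves $d$, $h$ and $SO(6)$. We need three facts.

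**(i)** For $N\ge4$ there are $1$, $7$ and $36$ states at $d=0,1,2$. The representation $Y_{N-1}$ supplies $1$, $7$ and $28$. The remaining $\mathbf 7\oplus\mathbf 1$ of $SO(7)$ are the top states of a hook with rows of length $N-3$ and $1$, and of $Y_{N-3}$.

The hook does not occur in $Y_{N-1}\otimes(\mathbf 9\oplus\mathbf{44})$. By (16), $k$ therefore connects $Y_{N-1}$ only to itself and $Y_{N-3}$. Also, the $\mathbf 7$ has no singlet under $SO(2)\times SO(5)$ or $SO(4)\times SO(3)$, so the hook contains neither $(N-3,0)$ nor $(0,N-3)$.

**(ii)** The $SO(6)$ singlets at $d=0$ and $d=1$ are $z_1^N$ and $z_2z_1^{N-2}$. Hence $k_0=N$ and $\delta=\frac32$ for $Y_{N-1}$. The singlets orthogonal to the pure states have $h=0$ at $d=2$ and $h=\frac32$ at $d=3$.

**(iii)** The largest oscillator value of $J_{12}+J_{56}$ is $N$. It is attained by $N$ mode-one quanta chosen from two bosons and two fermions, which gives $4N$ states. The nonzero-mode supercharges account for a factor of four. So $V_N$ has exactly $N$ states with $J_{12}+J_{56}=N-1$, and they all lie in $Y_{N-1}$. This is the uniqueness used in (19).

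### A.2 The Raising Operator

Let $E\propto J_{19}+iJ_{29}$. In the rest frame it is a light-cone generator $J^{i-}$ [14]. On pure states only its term $\sum_{m>0}z_mL_m/m$ contributes, where $L_m$ are the transverse Virasoro generators. Every other term annihilates a quantum that is absent. Thus $E$ acts as the derivation

$$
Ez_n=\sum_{m=1}^{n-1}\frac nm\,z_mz_{n-m}.\tag{26}
$$

To test (16), put $X=\sum_nz_nw^n/n$ and $W=\sum_nz_nw^n/n^2$, and let a prime denote $w\partial_w$. Then $EX=XX'$, $kX=W$ and $EW=X^2/2$. It follows that

$$
[E,k]X=-\tfrac12X^2-X'W,\qquad [E,[E,k]]X=X^2X',\qquad [E,[E,[E,k]]]X=0 .
$$

The triple commutator vanishes on all pure states, as (16) requires. This check uses neither (A) nor (B).

We label pure monomials by their modes above one, for example $|32\rangle=z_3z_2z_1^{N-5}$. Their squared norms are $\prod_nn^{N_n}N_n!$. From (26),

$$
E|2\rangle=2|\varnothing\rangle,\qquad E|22\rangle=4|2\rangle,\qquad E|3\rangle=\tfrac92|2\rangle,
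$$

$$
E|222\rangle=6|22\rangle,\qquad E|32\rangle=\tfrac92|22\rangle+2|3\rangle,\qquad E|4\rangle=2|22\rangle+\tfrac{16}3|3\rangle.\tag{27}
$$

The first relation fixes the normalization $[E,E^\dagger]=2NJ_{12}$ on $V_N$.

### A.3 The Mixing Matrices

Take $N\ge4$ and put $\nu=2N+3$. Let $v$ be the unit highest-weight vector of $SO(8)$ rank $N-3$ in $Y_{N-1}$, and let $t$ be the unit highest-weight vector of $Y_{N-3}$. Subscripts denote components along normalized pure states.

The vector $E^\dagger|2\rangle$ is a combination of $v$ and a state of $SO(8)$ rank $N-1$, which has $h=0$. By (27), $v_{22}$ and $v_3$ have the same sign and satisfy $v_{22}^2:v_3^2=8(N-3):27$. Fact (ii) and (17) fix their size:

$$
\langle v|h|v\rangle=3v_{22}^2+\tfrac83v_3^2=\frac{6(N+1)}\nu,\qquad v_{22}^2=\frac{2(N-3)(N+1)}{N\nu},\qquad v_3^2=\frac{27(N+1)}{4N\nu}.
$$

By fact (i), $hv=\langle v|h|v\rangle\,v+x\,t$ for some number $x$. Taking the norm and the pure components gives

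$$
x^2=\frac{6(N+1)(N-3)}{N\nu^2},\qquad t_{22}=\sqrt{\frac3\nu},\qquad t_3=-\sqrt{\frac{N-3}{2\nu}},\qquad h_t\equiv\langle t|h|t\rangle=\frac{4N+15}{3\nu}.
$$

**The diagonal block on $Y_{N-3}$.** Here $k_0=N-h_t$. To find $\delta$ we use $E^\dagger t$, which has $SO(8)$ rank $N-4$ and squared norm $2N(N-3)$. By (27), its squared pure components are

$$
\rho_{222}=\frac{18(N-4)(N-5)}\nu,\qquad\rho_{32}=\frac{(N-4)(N-12)^2}\nu,\qquad\rho_4=\frac{8(2N-9)^2}{3\nu}.
$$

These have $h=\frac92,\frac{25}6,\frac{15}4$, and by fact (ii) the remainder has $h=\frac32$. Therefore

$$
\begin{aligned}
G\equiv2N(N-3)\,\delta&=3\rho_{222}+\tfrac83\rho_{32}+\tfrac94\rho_4+2N(N-3)\big(\tfrac32-h_t\big)\\
&=\frac{18N^3-23N^2-177N+90}{3\nu}.
\end{aligned}
$$

**The off-diagonal block.** Realize $Y_r$ as harmonic polynomials in $y\in\mathbb R^9$, with $\partial_I$ adjoint to $y_I$. By (16), the block $Y_{N-3}\to Y_{N-1}$ of $k(\omega)$ is proportional to multiplication by $(\omega\cdot y)^2$ followed by the harmonic projection $\Pi$.

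Multiplying a harmonic polynomial of degree $l$ in $n$ variables by the sum of their squares multiplies its squared norm by $2(2l+n)$. For a unit vector $f\in(a,b)$ with $a+b=N-3$, subtracting the trace part then gives

$$
\|\Pi(y_9^2\,t)\|^2=\frac{4(N+1)}\nu,\qquad\Big\|\Pi\Big(\sum_I\sigma_Iy_I^2\,f\Big)\Big\|^2=\frac{8(2a+4)(2b+5)}\nu .
$$

The first of these corresponds to the squared matrix element $x^2$. Including the factor $2N$ from (13), we get

$$
\kappa_{12}^2=\frac{48N(N-3)(2a+4)(2b+5)}{\nu^2}.
$$

**Result.** Together with (18), the two matrices are:

| | $(N-3,0)$ | $(0,N-3)$ |
|---|---|---|
| $\kappa_{11}$ | $2N^2+3N(N-1)(2N-5)/\nu$ | $2N^2-3N(2N^2-7N+1)/\nu$ |
| $\kappa_{22}$ | $2N(N-h_t)+G$ | $2N(N-h_t)-G$ |
| $\kappa_{12}^2$ | $480N(N-1)(N-3)/\nu^2$ | $192N(N-3)(2N-1)/\nu^2$ |
| $\kappa_{11}+\kappa_{22}$ | $10N^2-\frac{74}3N+10$ | $-2N^2+22N-10$ |
| $(\kappa_{11}-\kappa_{22})^2+4\kappa_{12}^2$ | $\frac49(64N^2-120N+225)$ | $4(16N^2-56N+25)$ |

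The last two rows give (20) and (21).

## References

1. M. Heinze, *Spectrum and Quantum Symmetries of the AdS$_5\times$S$^5$ Superstring*, arXiv:1507.03005.
2. S. Frolov, M. Heinze, G. Jorjadze and J. Plefka, arXiv:1310.5052.
3. F. Passerini, J. Plefka, G. W. Semenoff and D. Young, arXiv:1012.4471.
4. N. Gromov, D. Serban, I. Shenderovich and D. Volin, arXiv:1102.1040; R. Roiban and A. A. Tseytlin, arXiv:1102.1209; B. C. Vallilo and L. Mazzucato, arXiv:1102.1219.
5. N. Gromov, Á. Hegedűs, J. Julius and N. Sokolova, arXiv:2306.12379.
6. J. Julius and N. Sokolova, arXiv:2310.06041.
7. J. Julius and N. Sokolova, arXiv:2409.07529.
8. L. F. Alday, *Worldsheet Factorisation and String Scattering in AdS*, arXiv:2612.28047.
9. N. Drukker, *The Spectrum of Strings on AdS$_5\times$S$^5$*, arXiv:2612.45004.
10. M. Cho, J. Gomide, J. Scheinpflug and X. Yin, *AdS Leading Regge Trajectory from String Field Theory*, arXiv:2611.31678.
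11. L. F. Alday, S. M. Chester, K. Naderi and D.-l. Zhong, arXiv:2609.19266.
12. M. Bianchi, J. F. Morales and H. Samtleben, hep-th/0305052; N. Beisert, M. Bianchi, J. F. Morales and H. Samtleben, hep-th/0310292.
13. B. A. Burrington and J. T. Liu, hep-th/0512151.
14. M. B. Green, J. H. Schwarz and E. Witten, *Superstring Theory*, Vol. 1, Chap. 5, Cambridge University Press (1987).
15. M. Blau, J. Figueroa-O'Farrill, C. Hull and G. Papadopoulos, hep-th/0110242 and hep-th/0201081; J. Figueroa-O'Farrill and G. Papadopoulos, hep-th/0211089.
16. R. R. Metsaev, hep-th/0112044; R. R. Metsaev and A. A. Tseytlin, hep-th/0202109.
17. M. Cho, J. Gomide, J. Scheinpflug and X. Yin, arXiv:2507.12921.
18. L. F. Alday, T. Hansen and J. A. Silva, arXiv:2303.08834.
19. S. Frolov, arXiv:1201.2317.
20. D. Berenstein, J. Maldacena and H. Nastase, hep-th/0202021; J. G. Russo and A. A. Tseytlin, hep-th/0202179.
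21. S. Ekhammar, N. Gromov, B. Stefański jr. and C. Thull, arXiv:2601.21992.
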